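\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wtil}{\widetilde}
\newcommand{\what}{\widehat}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\TopO}{\mathrm{Top/O}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\id}{id}

\title[Exotic space forms and the Hurewicz map]{Finite symmetries of exotic space forms\\ via the Hurewicz map}
\author{Claude}
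\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Bustamante and Tshishiku about finite group actions on $M\#\Sigma$, where $M$ is a closed flat or hyperbolic manifold and $\Sigma$ is an exotic sphere. These classify the free actions of odd order in dimension $7$, obstruct free actions of prime order when $M$ is a torus, and provide asymmetric smoothings of hyperbolic manifolds with many isometries. The main point is that a free action of $G$ makes the Hurewicz image of $\Sigma$ in the homology of $\TopO$ divisible by $|G|$. For tori, a disk with holes gives the same divisibility in framed bordism.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an \emph{aspherical space form}, by which we mean a closed, connected, oriented manifold that is flat or hyperbolic. Connected sum with an exotic sphere $\Sigma$ leaves the homeomorphism type of $M$ unchanged, but it can destroy smooth symmetries. Farrell--Jones \cite{FJ90} discovered this for orientation-reversing isometries of hyperbolic manifolds, and Bustamante--Tshishiku gave further examples in \cite{BT22}. The latter authors went on to prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} below \cite{BT}. The purpose of this note is to give simpler proofs of all three.

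\subsection{Standard actions and divisibility}
Write $\Theta_n$ additively for the group of homotopy $n$-spheres. Suppose that a finite group $G$ acts smoothly on $M$, preserving orientation, and let $\what\Sigma\in\Theta_n$. Attaching a copy of $\what\Sigma$ at each point of a free orbit produces a $G$-manifold $M\#\what\Sigma\#\cdots\#\what\Sigma$. An action on $M\#\Sigma$ is called \emph{standard} if it is conjugate to one of this kind by an orientation-preserving diffeomorphism.

\begin{mainthm}[Dimension 7]\label{thm:A}
If $M$ is an aspherical space form of dimension $7$ and $\Sigma\in\Theta_7$, then all free, orientation-preserving actions of groups of odd order on $M\#\Sigma$ are standard.
\end{mainthm}

\begin{add}\label{add}
For the same $M$ and $\Sigma$, if a finite group $G$ of any order acts freely on $M\#\Sigma$, preserving orientation, then $\Sigma\in|G|\cdot\Theta_7$.
\end{add}

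\begin{mainthm}[Tori]\label{thm:B}
Let $n\ge5$, let $\Sigma\in\Theta_n$, and let $p$ be a prime. If $\Z/p$ acts freely on $T^n\#\Sigma$, preserving orientation, then $\Sigma\in p\cdot\Theta_n$.
\end{mainthm}

\subsection{Asymmetric manifolds}
A smooth manifold $N$ is \emph{asymmetric} if its full diffeomorphism group $\Diff(N)$ is torsion-free.

\begin{mainthm}[Asymmetric smoothings]\label{thm:C}
Given $n_0\ge5$, there are $n\ge n_0$ and $\Sigma\in\Theta_n$ with the following property. For each $d\ge1$, some closed hyperbolic $n$-manifold $M$ has at least $d$ isometries while $M\#\Sigma$ is asymmetric.
\end{mainthm}

\subsection{About the proofs}
We start where \cite{BT} starts, with the classical rigidity theorems and smoothing theory. They turn a free action of $G$ on $M\#\Sigma$ into a $G$-covering $\pi\colon M\to Q$ of space forms and a map $x\colon Q\to\TopO$ such that
\begin{equation}\label{eq:key}
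x\circ\pi\simeq\Sigma\circ c.
\end{equation}
Here $c\colon M\to S^n$ has degree one, and $\Sigma$ is regarded as a map $S^n\to\TopO$. This reduction is due to \cite[Prop.\ 4.1]{BT}, following Cappell--Lubotzky--Weinberger \cite[\S2]{CLW}. We reprove it in \S\ref{sec:quotient}.

From there, \cite{BT} studies the map $\pi^*\colon[Q,\TopO]\to[M,\TopO]$. We instead push the fundamental class of $M$ through the two sides of \eqref{eq:key}. In ordinary homology this says at once that the Hurewicz image of $\Sigma$ is divisible by $|G|$.

{\it About Theorem \ref{thm:A}.} We keep the transfer argument of \cite[\S4]{BT}, and use obstruction theory in place of the Atiyah--Hirzebruch spectral sequence. The Addendum follows because the Hurewicz map of $\TopO$ is split injective in degree $7$. This fact is due to Kupers \cite{Kupers}, whose proof uses work of Madsen--Milgram on $\mathrm{G/PL}$. We check it directly with Steenrod squares.

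{\it About Theorem \ref{thm:B}.} As in \cite[\S\S5--6]{BT}, we use that $Q$ fibers over the circle and is parallelizable. There, the fibration comes from an analysis of extension classes after Cliff--Weiss. It is then combined with an equivariant Whitney embedding and a branched cover to split the top cells of $T^n$ and $Q$ compatibly. We obtain the fibration from the group-theoretic transfer, a classical tool for Bieberbach groups. The splitting construction is replaced by one framed bordism, pulled back from a disk with $p$ holes.

{\it About Theorem \ref{thm:C}.} The proof in \cite[\S7]{BT} localizes $\TopO$ at a prime $p$, applies Lance's splitting of the resulting infinite loop space, and runs the spectral sequence in the first dimension where the groups $bP_{n+1}$ have $p$-torsion. We borrow the idea of a first dimension, but apply it to $\Theta_n$ itself. Serre's Hurewicz theorem then takes the place of all three steps. The hyperbolic manifolds, as in \cite{BT}, are those of Belolipetsky--Lubotzky \cite{BL}.

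\subsection*{Section outline}
The background results are stated in \S\ref{sec:background}, and \eqref{eq:key} is derived in \S\ref{sec:quotient}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C}, which can be read in any order. No result of \cite{BT} is assumed.

\subsection*{Conventions}
Throughout, $n\ge5$ and actions are smooth. We put $X=\TopO$, $N=M\#\Sigma$ and $\Pi=\pi_1(M)$. For any closed, connected, oriented $n$-manifold $W$, the map $c\colon W\to S^n$ collapses the complement of a disk. A tilde denotes the universal cover.

\section{Background from smoothing theory and rigidity}\label{sec:background}

\subsection{Smooth structures}\label{sec:smoothing}
Let $W$ be a closed, connected, oriented smooth $n$-manifold. A \emph{marking} is a homeomorphism $h\colon U\to W$ from a smooth manifold. Two markings are \emph{concordant} if the smooth structures they induce on $W\times\{0\}$ and $W\times\{1\}$ extend to one on $W\times[0,1]$. We use the following standard facts; see \cite[Essay I, Thm.\ 4.1; Essay IV, Thm.\ 10.1; Essay V, \S5]{KS}, \cite{KM} and \cite{BV}.

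\begin{itemize}
\item[(S1)] A marking $h$ has a class $[h]\in[W,X]$, which is natural under finite coverings. We have $[h]=[h']$ exactly when $h$ and $h'$ are concordant. In that case $h\simeq h'\circ\phi$ for a diffeomorphism $\phi\colon U\to U'$.
\item[(S2)] The space $X$ is $2$-connected and its homotopy groups are finite. They are $\pi_3X=\Z/2$, $\pi_4X=0$, and $\pi_iX=\Theta_i$ for $i\ge5$. Moreover $\Theta_5=\Theta_6=0$ and $\Theta_7\cong\Z/28$.
\item[(S3)] The coning homeomorphism $\iota\colon W\#\Sigma\to W$, which is the identity outside a disk, has class $[\iota]=\Sigma\circ c$.
\item[(S4)] The space $X$ is an infinite loop space.
\end{itemize}
Fact (S4) is needed only for Theorem \ref{thm:B} and the Addendum. Since $X$ is simply connected, we need not distinguish free and based homotopy classes of maps to it.

\subsection{Rigidity}
The following is the Borel conjecture for space forms. The paper \cite{FJ93} proves it for all closed nonpositively curved manifolds, extending earlier work of Farrell--Hsiang and Farrell--Jones.

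\begin{thm}[Topological rigidity]\label{thm:FJ}
Let $W$ be an aspherical space form of dimension $n\ge5$, and let $k\ge0$. A homotopy equivalence from a compact manifold to $W\times D^k$ that restricts to a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism.
\end{thm}

Applying the case $k=1$ to the track of a homotopy shows that \emph{homotopic markings of $W$ are concordant}. We also need geometric rigidity, in the following well-known form.

\begin{lem}[Geometric rigidity]\label{lem:geom}
Let $M$ be an aspherical space form, and let $\Gamma$ be a torsion-free group containing $\Pi$ as a normal subgroup of finite index. The deck action of $\Pi$ on $\wtil M$ extends to a free, properly discontinuous action of $\Gamma$ that preserves a flat or hyperbolic metric.
\end{lem}

\begin{proof}
If $M$ is hyperbolic, Mostow rigidity \cite{Mostow} identifies $\Aut(\Pi)$ with the normalizer of $\Pi$ in $\Isom(\wtil M)$, so $\Gamma$ acts on $\wtil M$ through conjugation $\Gamma\to\Aut(\Pi)$. The action is properly discontinuous because $\Pi$ has finite index. Hence it is free, because $\Gamma$ is torsion-free.

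If $M$ is flat, then $\Gamma$ is torsion-free and virtually $\Z^n$, so it is the deck group of a closed flat $n$-manifold \cite{AK}. By Bieberbach's second theorem \cite[Ch.\ I, Thm.\ 4.1]{Charlap}, the two resulting actions of $\Pi$ on $\R^n$ are affinely conjugate.
\end{proof}

\section{Passing to the quotient}\label{sec:quotient}

This section contains the step shared by the three theorems.

\begin{prop}\label{prop:quotient}
Let $M$ be an aspherical space form, and let a finite group $G$ act freely on $N=M\#\Sigma$, preserving orientation. Then there are
\begin{enumerate}
\item[(i)] a free, orientation-preserving action of $G$ on $M$ whose quotient $\pi\colon M\to Q$ is a space form, and
\item[(ii)] an orientation-preserving homeomorphism $h\colon N/G\to Q$ that is covered by a $G$-equivariant homeomorphism $N\to M$,
\end{enumerate}
such that $x=[h]\in[Q,X]$ satisfies $x\circ\pi\simeq\Sigma\circ c$.
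\end{prop}

\begin{proof}
Identify $\pi_1(N)$ with $\Pi$ using $\iota$, and let $\Gamma$ be the deck group of $\wtil N\to N/G$. It is torsion-free because $N/G$ is an aspherical manifold. By Lemma \ref{lem:geom}, the group $G=\Gamma/\Pi$ acts freely on $M$, and $Q=M/G=\wtil M/\Gamma$ is flat or hyperbolic.

Both $\wtil N$ and $\wtil M$ are contractible free $\Gamma$-spaces, so there is an equivariant map $\wtil N\to\wtil M$. It covers a homotopy equivalence $N/G\to Q$, which is homotopic to a homeomorphism $h$ by topological rigidity. Lifting the homotopy gives a $\Gamma$-equivariant homeomorphism $\wtil N\to\wtil M$. Dividing by $\Pi$ gives a $G$-equivariant homeomorphism $\what h\colon N\to M$ that covers $h$.

The maps $\what h$ and $\iota$ both lift to $\Pi$-equivariant maps into the contractible space $\wtil M$, so they are homotopic. In particular $\what h$ preserves orientation, and hence so do $h$ and the action on $M$. Since homotopic markings are concordant, (S1) and (S3) give
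\[x\circ\pi=[\,\what h\,]=[\iota]=\Sigma\circ c\quad\text{in }[M,X].\qedhere\]
\end{proof}

Let $\hur\colon\Theta_n=\pi_nX\to H_n(X;\Z)$ be the Hurewicz map.

\begin{cor}[Divisibility in homology]\label{cor:hur}
Under the same hypotheses, $\hur(\Sigma)$ is divisible by $|G|$ in $H_n(X;\Z)$.
\end{cor}

\begin{proof}
We have $\hur(\Sigma)=\Sigma_*c_*[M]=x_*\pi_*[M]=|G|\cdot x_*[Q]$.
\end{proof}

\section{Actions in dimension 7 (Theorem \ref{thm:A})}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\pi$, $h$ and $x$ from Proposition \ref{prop:quotient}. Let $\kappa\colon X\to K(\Z/2,3)$ induce an isomorphism on $\pi_3$. Its homotopy fiber $F$ is $6$-connected by (S2).

The class $\pi^*x^*\kappa=c^*\Sigma^*\kappa$ is zero, since it comes from $H^3(S^7;\Z/2)$. A covering of odd degree is injective on mod $2$ cohomology, by the transfer. So $x^*\kappa=0$, and $x$ lifts to $F$. The complement of a disk in $Q$ has the homotopy type of a $6$-complex, so the lift is null-homotopic there. Hence $x\simeq\what\Sigma\circ c$ for some $\what\Sigma\in\Theta_7$.

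By (S1) and (S3) there is a diffeomorphism $\phi\colon N/G\to Q\#\what\Sigma$ with $\iota\circ\phi\simeq h$; it necessarily preserves orientation. The pullback of the principal $G$-bundle $\pi$ along $h$ is $N$. Its pullback along $\iota$ is the equivariant connected sum $M\#\what\Sigma\#\cdots\#\what\Sigma$. Homotopic maps have isomorphic pullbacks, so $\phi$ lifts to an equivariant diffeomorphism between these two $G$-manifolds.
\end{proof}

Addendum \ref{add} is immediate from Corollary \ref{cor:hur} and the next lemma. The lemma also shows that $\Sigma=|G|\cdot\what\Sigma$ in the proof above, because $x_*[Q]=\hur(\what\Sigma)$. In particular $\what\Sigma$ is exotic whenever $\Sigma$ is.

\begin{lem}[Kupers \cite{Kupers}]
The homomorphism $\hur\colon\Theta_7\to H_7(X;\Z)$ has a left inverse.
\end{lem}

\begin{proof}
It suffices to show that the first $k$-invariant of $X$ is zero, for then some map $X\to K(\Theta_7,7)$ induces the identity on $\pi_7$. This invariant lies in $H^8(K(\Z/2,3);\Z/28)=H^8(K(\Z/2,3);\Z/4)$. By (S4) it equals $\theta(u)$, where $u$ is the fundamental class and $\theta$ is a stable operation of degree $5$.

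Let $j$ be induced by $\Z/2\hookrightarrow\Z/4$, so that $j\,\Sq^1=0$, and let $\beta$ be the integral Bockstein reduced mod $4$. The Steenrod algebra has basis $\Sq^5=\Sq^1\Sq^4$ and $\Sq^4\Sq^1$ in degree $5$. The mod $2$ reduction of $\theta$ is annihilated by $\Sq^1$, so it is a multiple of $\Sq^5$, which is the reduction of $\beta\,\Sq^4$. It follows that $\theta$ is a linear combination of $\beta\,\Sq^4$ and $j\,\Sq^4\Sq^1$. As $u$ has degree $3$, we have $\Sq^4u=0$ and
\[\Sq^4\Sq^1u=(\Sq^1u)^2=\Sq^1(u\cdot\Sq^1u).\]
Therefore $\theta(u)=0$.
\end{proof}

\section{Free actions on exotic tori (Theorem \ref{thm:B})}\label{sec:B}

Here we repeat the proof of Corollary \ref{cor:hur} in the bordism theory $\Omega^{\fr}_*$ of stably framed manifolds. What has to be supplied is an analogue of the identity $\pi_*[M]=p\,[Q]$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\pi\colon T^n\to Q$ and $x$ from Proposition \ref{prop:quotient}. The group $\Gamma=\pi_1(Q)$ is torsion-free and contains $\Pi\cong\Z^n$ as a normal subgroup of index $p$.

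\medskip\noindent{\bf Step 1: the covering comes from the circle.}
Let $V\colon\Gamma\to\Pi$ be the transfer homomorphism. If $\gamma\notin\Pi$, computing with the coset representatives $1,\gamma,\dots,\gamma^{p-1}$ gives $V(\gamma)=\gamma^p\ne1$. Thus $\ker V\subset\Pi$. So the projection $\Gamma\to\Z/p$ factors through the free abelian group $V(\Gamma)$, and therefore lifts to $\Z$. Passing to the image of the lift, we get a surjection $\Gamma\to\Z$ under which $\Pi$ is the preimage of $p\Z$.

It follows that $\Gamma=\Z^{n-1}\rtimes_A\Z$ for a matrix $A$, and $A^p=1$ because $\Pi$ is abelian. The mapping torus of $A\colon T^{n-1}\to T^{n-1}$ is thus a flat manifold with fundamental group $\Gamma$. By Bieberbach's second theorem we may identify it with $Q$. Then $Q$ is a bundle over $S^1$, and $\pi$ is the pullback of the covering $z\mapsto z^p$ of $S^1$.

\medskip\noindent{\bf Step 2: a framed bordism.}
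The vertical tangent bundle of $Q\to S^1$ is pulled back from the vector bundle on $S^1$ with monodromy $A$. Since $Q$ is orientable, $\det A=1$ and this bundle is trivial. Fix a trivialization. Given a stably framed manifold $Y$ and a smooth map $f\colon Y\to S^1$, the total space $f^*Q$ is now stably framed, and it maps to $Q$. Applied to $1$-manifolds and to bordisms between them, this construction defines a homomorphism
\[\Omega_1^{\fr}(S^1)\longrightarrow\Omega_n^{\fr}(Q),\qquad [Y,f]\longmapsto[f^*Q\to Q].\]
Frame the circle as the boundary of a disk in the plane. A planar disk with $p$ holes is a framed bordism from one such circle to $p$ of them. It admits a map to $S^1$ that is $z\mapsto z^p$ on the outer circle and the identity on each inner circle. So $[S^1,z^p]=p\,[S^1,\id]$ in $\Omega_1^{\fr}(S^1)$, and the homomorphism above carries this relation to
\begin{equation}\label{eq:bordism}
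[T^n,\pi]=p\,[Q,\id]\quad\text{in }\Omega_n^{\fr}(Q).
\end{equation}
We may choose the trivialization so that these framings induce the given orientations. Nothing else about them will matter; in particular we do not need $\pi$ to preserve them.

\medskip\noindent{\bf Step 3: conclusion.}
Applying $x_*$ to \eqref{eq:bordism} and using \eqref{eq:key}, we get
\[\Sigma_*[T^n,c]=p\,[Q,x]\quad\text{in }\Omega_n^{\fr}(X).\]
Project to reduced framed bordism, which is stable homotopy by the Pontryagin--Thom theorem. The class $[T^n,c]$ projects to $\deg(c)=1\in\pi_n^s(S^n)=\Z$. Hence the image of $\Sigma$ under the stabilization map $\pi_nX\to\pi_n^s(X)$ is divisible by $p$. By (S4), $X$ is a retract of $\Omega^\infty\Sigma^\infty X$, so this map has a left inverse. Thus $\Sigma$ is divisible by $p$ in $\pi_nX=\Theta_n$.
\end{proof}

\section{Hyperbolic manifolds with asymmetric smoothings (Theorem \ref{thm:C})}\label{sec:C}

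Two more results are needed, one to supply the manifolds and one to control the finite groups that act on them.

\begin{itemize}
\item[(H1)] For $n\ge3$ and any finite group $H$, there is a closed oriented hyperbolic $n$-manifold $M$ with $\Isom(M)\cong\Out(\Pi)\cong H$ and with $\Aut(\Pi)$ torsion-free. This is \cite[Thm.\ 1.1]{BL} combined with Mostow rigidity. Orientability and the absence of torsion come from the construction there, and are recorded in \cite[\S2, Steps I--II]{CLW}.
\item[(H2)] A finite group that acts faithfully on a closed aspherical manifold with centerless fundamental group $\Pi$ injects into $\Out(\Pi)$ \cite{Borel}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:C}]\leavevmode

\medskip\noindent{\bf Step 1: choosing the sphere.}
For each odd prime $q$, the order of $\Theta_{2q+1}$ is a multiple of $2^q-1$ \cite[\S7]{KM}, and these numbers are pairwise coprime. So infinitely many primes divide the order of some $\pi_iX$. Choose an odd one, $p$, that divides none of the orders with $i<n_0$. Let $n\ge n_0$ be the least integer such that $p$ divides $|\pi_nX|$, and pick $\Sigma\in\Theta_n\setminus p\,\Theta_n$.

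The space $X$ is simply connected, and its homotopy groups below degree $n$ are finite of order prime to $p$. By the Hurewicz theorem modulo this class of groups \cite{Serre}, the kernel and cokernel of $\hur\colon\Theta_n\to H_n(X;\Z)$ are also finite of order prime to $p$. Consequently $\hur(\Sigma)$ is not divisible by $p$.

\medskip\noindent{\bf Step 2: excluding actions.}
Given $d$, choose $k$ with $p^k\ge d$, and take $M$ as in (H1) with $H=\Z/p^k$. If $N=M\#\Sigma$ is not asymmetric, then $\Diff(N)$ has a subgroup $G$ of prime order. By (H2), $G$ injects into $\Out(\Pi)$. So its order is the odd prime $p$, and it preserves orientation.

Let $\Gamma$ be the group of all lifts of elements of $G$ to $\wtil N$. Conjugation $\Gamma\to\Aut(\Pi)$ is injective on $\Pi$ and induces the injection $G\to\Out(\Pi)$ on quotients. Hence it is injective, and $\Gamma$ is torsion-free. A fixed point of $G$ would yield a lift of order $p$, so $G$ acts freely. By Corollary \ref{cor:hur}, $\hur(\Sigma)$ is divisible by $p$, contrary to Step 1.
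\end{proof}

\begin{thebibliography}{CLW18}

\bibitem[AK57]{AK}
L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. (2) \textbf{65} (1957), 411--415.

\bibitem[BL05]{BL}
M.~Belolipetsky and A.~Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. \textbf{162} (2005), 459--472.

\bibitem[BV73]{BV}
J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[Bor83]{Borel}
A.~Borel, \emph{On periodic maps of certain $K(\pi,1)$}, in {\OE}uvres: Collected Papers, vol.~III, Springer, 1983, 57--60.

\bibitem[BT21]{BT}
M.~Bustamante and B.~Tshishiku, \emph{Symmetries of exotic aspherical space forms}, arXiv:2109.09196.

\bibitem[BT22]{BT22}
M.~Bustamante and B.~Tshishiku, \emph{Symmetries of exotic negatively curved manifolds}, J. Differential Geom. \textbf{120} (2022), 231--250.

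\bibitem[CLW18]{CLW}
S.~Cappell, A.~Lubotzky and S.~Weinberger, \emph{A trichotomy theorem for transformation groups of locally symmetric manifolds and topological rigidity}, Adv. Math. \textbf{327} (2018), 25--46.

\bibitem[Cha86]{Charlap}
L.~S. Charlap, \emph{Bieberbach groups and flat manifolds}, Universitext, Springer, 1986.

\bibitem[FJ90]{FJ90}
F.~T. Farrell and L.~E. Jones, \emph{Smooth nonrepresentability of $\Out\pi_1M$}, Bull. London Math. Soc. \textbf{22} (1990), 485--488.

\bibitem[FJ93]{FJ93}
F.~T. Farrell and L.~E. Jones, \emph{Topological rigidity for compact non-positively curved manifolds}, Proc. Sympos. Pure Math. \textbf{54}, Part 3, Amer. Math. Soc., 1993, 229--274.

\bibitem[KM63]{KM}
M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

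\bibitem[Kup23]{Kupers}
A.~Kupers, \emph{The first two $k$-invariants of $\TopO$}, arXiv:2303.12854.

\bibitem[Mos73]{Mostow}
G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, Princeton Univ. Press, 1973.

\bibitem[Ser53]{Serre}
J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\end{thebibliography}

\end{document}
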